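\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tg}{\mathbb{T}^2_\gamma}
\newcommand{\Zg}{\mathbb{Z}^2_\gamma}
\newcommand{\p}{\partial}
\newcommand{\med}{\mathrm{med}}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\newcommand{\LR}[1]{\langle #1\rangle_R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Global solutions of the 2d periodic Zakharov system]{A short proof of global well-posedness for the two-dimensional periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

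\begin{document}

\begin{abstract}
We give a short proof that the Zakharov system on any rectangular two-dimensional torus is globally well-posed in $H^s\times L^2\times|\nabla|L^2$, $\frac12\le s\le1$, when the mass is below that of the ground state. This contains Kishimoto's theorem ($s>\frac9{14}$) with its growth bound, as well as Wang's recent extension ($s>\frac12$), and it includes the endpoint. We use no $I$-operator and no correction terms: the low and high frequencies of the data are propagated by the same unitary linear flow. The only multilinear estimate needed is proved from scratch by an elementary count.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{Z}
\left\{
\begin{aligned}
i\p_tu+\Delta u&=nu,\\
\p_t^2n-\Delta n&=\Delta(|u|^2),\\
(u,n,\p_tn)|_{t=0}&=(u_0,n_0,n_1)\in H^s\times L^2\times|\nabla|L^2
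\end{aligned}
\right.
\end{equation}
on $\Tg=\R^2/(2\pi\gamma_1\Z\times2\pi\gamma_2\Z)$, with arbitrary $\gamma_1,\gamma_2>0$. Here $u$ is complex, $n$ is real, and $|\nabla|L^2$ consists of the elements of $H^{-1}$ with mean zero. This is Zakharov's model for Langmuir waves in a plasma \cite{Z72}. In terms of $w=n+i|\nabla|^{-1}\p_tn$ it reads
\begin{equation}\label{Z2}
i\p_tu+\Delta u=nu,\qquad i\p_tw-|\nabla|w=|\nabla|(|u|^2),\qquad n=\Re w,
\end{equation}
with data $(u_0,w_0)\in H^s\times L^2$. Note that $\p_tn=|\nabla|\Im w$.

Smooth solutions conserve $\norm{u}{L^2}$ and the Hamiltonian
\[
H(u,w)=h(u,n)+\tfrac12\norm{w}{L^2}^2,\qquad h(u,n):=\norm{\nabla u}{L^2}^2+\int n|u|^2\,dx .
\]
Let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ on $\R^2$. The sharp Gagliardo--Nirenberg inequality \cite{W83,CM08} states that
\begin{equation}\label{GN}
\norm{f}{L^4(\Tg)}^4\le\frac{2}{\norm{Q}{L^2(\R^2)}^2}\norm{f}{L^2}^2\norm{\nabla f}{L^2}^2+C\norm{f}{L^2}^4 .
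\end{equation}
If $\norm{f}{L^2}\le\theta\norm{Q}{L^2(\R^2)}$ with $\theta<1$, it gives
\[
\Big|\int n|f|^2\Big|\le\norm{w}{L^2}\big(\sqrt2\,\theta\norm{\nabla f}{L^2}+C\big)\le\theta\big(\norm{\nabla f}{L^2}^2+\tfrac12\norm{w}{L^2}^2\big)+C\norm{w}{L^2}.
\]
Hence, with constants depending only on $\gamma$ and $\theta$,
\begin{equation}\label{coercive}
H(f,w)+C_0\sim1+\norm{f}{H^1}^2+\norm{w}{L^2}^2 .
\end{equation}
Kishimoto \cite{Kloc} proved local well-posedness of \eqref{Z} for $\frac12\le s\le1$, and for $s=1$ the bound \eqref{coercive} makes solutions with $\norm{u_0}{L^2}<\norm{Q}{L^2(\R^2)}$ global. Blow-up occurs at masses arbitrarily close to this threshold \cite{KM}.

For $s<1$ the energy may be infinite, and the known two-dimensional results rest on the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. On $\R^2$, Fang, Pecher and Zhong \cite{FPZ} reached $s>\frac34$, and Pecher \cite{P12} reached $s>\frac23$. On $\Tg$, Kishimoto \cite[Theorem~1.1]{K} proved global well-posedness for $\frac9{14}<s<1$, with growth exponent $\max\{\frac{1-s}{2s-1},\frac{4(1-s)}{14s-9}\}+$. His proof uses a resonant decomposition of the modified energy, a case analysis of quadrilinear terms, a Strichartz estimate for the periodic wave equation, and the family of trilinear estimates from \cite{Kloc}. Recently Wang \cite{Wang} added quartic and quintic corrections to that energy and obtained $s>\frac12$, with exponent $\frac{1-s}{2s-1}+$, leaving $s=\frac12$ open.

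Our purpose is to show that these constructions can be dispensed with. Apart from \eqref{GN} and textbook facts, the proof of the following theorem is self-contained, local theory included.

\begin{thm}\label{main}
Let $\frac12\le s\le1$ and let $\gamma$ be arbitrary. Then \eqref{Z} is globally well-posed for data with $\norm{u_0}{L^2(\Tg)}<\norm{Q}{L^2(\R^2)}$. If $s>\frac12$, then for all $T>0$
\[
\sup_{|t|\le T}\Big(\norm{u(t)}{H^s}+\norm{n(t)}{L^2}+\norm{|\nabla|^{-1}\p_tn(t)}{L^2}\Big)\le C(1+T)^{\frac{1-s}{2s-1}},
\]
where $C$ depends only on $s$, $\gamma$, $\norm{u_0}{L^2}$ and the norm of the data.
\end{thm}

\begin{rem}
(i) Well-posedness has the same meaning as in \cite{Kloc,K}. The solution $(u,w)$ lies in $C(\R;H^s\times L^2)$, is unique among solutions belonging locally in time to the Bourgain space $X^s\times Y$ of Definition~\ref{spaces}, and depends continuously on the data on bounded time intervals.

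(ii) The range of $s$ cannot be extended downwards, since for every $s<\frac12$ there are arbitrarily small data leading to blow-up \cite[Theorem~1.2]{Wang}.

(iii) The paper \cite{K} also contains a companion result on $\R^2$, allowing wave data of negative regularity. We do not treat that problem.
\end{rem}

Here is the idea. Let $U(t)$ be the propagator of the \emph{linear} equation $i\p_t\phi+\Delta\phi=n\phi$, where $n$ is the density of the actual solution. Split $u_0=v_0+z_0$ into frequencies below and above $N$, once and for all, and put $v=Uv_0$, $z=Uz_0$. Formally,
\begin{equation}\label{formal}
\frac{d}{dt}h(\phi,n)=\int\p_tn\,|\phi|^2,\qquad
\frac{d}{dt}H(v,w)=-\int\p_tn\,\big(2\Re(v\bar z)+|z|^2\big).
\end{equation}
Over one step of the local theory, the right sides cost only one derivative in total. The first identity then shows that $U$ stays bounded for the norm $\norm{\nabla f}{L^2}+N\norm{f}{L^2}$ during about $N$ steps. Since $U$ is unitary, $z$ remains small in $L^2$ and, by interpolation, in $H^{1/2}$. By the second identity $H(v,w)$ keeps its size $N^{2-2s}$ during about $N$ steps. Each step has length about $N^{2s-2}$, so we reach the time $N^{2s-1}$.

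Splitting the data goes back to Bourgain \cite{B98}; it was applied to the one-dimensional Zakharov system by Pecher \cite{P01} and Compaan \cite{Com}. In Bourgain's scheme the low part solves the nonlinear equation and the splitting is renewed at each step by means of a smoothing estimate. Neither happens here. Mass conservation was the basis of the long iteration of Colliander, Holmer and Tzirakis \cite{CHT}, and interpolation against unitarity is familiar from the study of time-dependent potentials \cite{B99}. Our function spaces are those of \cite{BHHT,Kloc}, with the lowest blocks adapted to the time step, much as in \cite{IKT}. Proposition~\ref{nonlinear} is a version of the estimates of \cite{Kloc} with no loss in the power of the time step. We prove it by a single count, with no angular decomposition. Viewing such estimates through the intersection of three surfaces is in the spirit of the Loomis--Whitney approach of \cite{BHHT,KS}.

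Section~\ref{sec2} contains the function spaces and the trilinear estimate. In Section~\ref{sec3} we construct local solutions and make \eqref{formal} rigorous. Theorem~\ref{main} is proved in Section~\ref{sec4}. The standard linear estimates are verified in the Appendix.

\section{Function spaces and preliminary lemmas}\label{sec2}

Fix a parameter $R\ge1$; the local time step will be $R^{-2}$. In Sections~\ref{sec2} and~\ref{sec3}, the constants in $\lec$ depend only on $\gamma$. We write $\zeta=(\tau,k)\in\R\times\Zg$, where $\Zg=\gamma_1^{-1}\Z\times\gamma_2^{-1}\Z$, and integrate in $\zeta$ with respect to the product of Lebesgue and counting measure. The spacetime Fourier transform of $u$ is $\tilde u$, and $\Pi_\nu$ is the projection to $|k|\le\nu$. Put
\[
\LR{k}=(R^2+|k|^2)^{1/2},\qquad\norm{f}{H^\sigma_R}=\norm{(R^2-\Delta)^{\sigma/2}f}{L^2}.
\]

\begin{defn}\label{spaces}
Let $M$ range over $R,2R,4R,\dots$ and $L$ over $R^2,2R^2,4R^2,\dots$. Let $P_M$ be the sharp Fourier projection to $M\le\LR{k}<2M$, and $Q_L$ the one to $L\le R^2+|\tau|<2L$. For $p\in\{1,\infty\}$ set
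\begin{gather*}
\norm{a}{B^{b,p}}=\big\|L^b\norm{Q_La}{L^2_{t,x}}\big\|_{\ell^p_L},\\
\norm{u}{X^\sigma_p}=\big\|M^\sigma\norm{e^{-it\Delta}P_Mu}{B^{1/2,p}}\big\|_{\ell^2_M},\qquad
\norm{w}{Y_p}=\big\|\norm{e^{it|\nabla|}P_Mw}{B^{1/2,p}}\big\|_{\ell^2_M}.
\end{gather*}
We abbreviate $X^\sigma=X^\sigma_1$ and $Y=Y_1$.
\end{defn}

As sets, $X^\sigma$ and $Y$ do not depend on $R$. They are the spaces $X_S^{\sigma,\frac12,1}$ and $X_{W_+}^{0,\frac12,1}$ of \cite{Kloc,K}. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\chi_R(t)=\chi(R^2t)$.

\begin{lem}\label{linear}
For $a\in L^2_{t,x}$, $f\in L^2_x$ and any bounded interval $J$,
\begin{gather}
\norm{a}{C_b(\R;L^2)}+\norm{\mathbf 1_Ja}{B^{1/2,\infty}}\lec\norm{a}{B^{1/2,1}},\label{lin1}\\
\Big\|\chi_R(t)\Big(f+\int_0^ta(t')\,dt'\Big)\Big\|_{B^{1/2,1}}\lec\norm{f}{L^2}+\norm{a}{B^{-1/2,1}}.\label{lin2}
\end{gather}
Moreover, for fixed $(u,w)\in X^{1/2}\times Y$, the norms with parameter $R$ satisfy
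\begin{equation}\label{lin3}
\norm{\chi_Ru}{X^{1/2}}+\norm{\chi_Rw}{Y}=O(R^{1/2})\qquad(R\to\infty).
\end{equation}
\end{lem}

All the geometry that we need is in the next lemma.

\begin{lem}\label{discs}
Let $p,q\in\R^2$ and $\ell\ge1$. The set of $k\in\R^2$ such that
\[
\big|p\cdot k-|k|\big|\le\ell,\qquad|(q-k)\cdot k|\le\ell,\qquad|q-k|\le|p|
\]
is covered by three discs of radius $O(\ell^{1/2})$.
\end{lem}

\begin{proof}
If $|p|\le2\ell^{1/2}$, the third condition suffices. Assume $|p|>2\ell^{1/2}$. Discarding one disc, write $k=r\omega$ with $|\omega|=1$ and $r>\ell^{1/2}$. The first condition says that
\[
\big|\cos\angle(p,\omega)-|p|^{-1}\big|\le\frac{\ell}{r|p|}.
\]
Since $|p|^{-1}\le\frac12$, it follows that $|\omega-\omega_*|\lec\ell/(r|p|)$, where $\omega_*$ is one of the two unit vectors with $p\cdot\omega_*=1$. The second condition gives $|r-q\cdot\omega|\le\ell/r$, and the third gives $|q|\le|p|+r$. Therefore
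\[
|k-(q\cdot\omega_*)\omega_*|\le|r-q\cdot\omega|+2|q||\omega-\omega_*|\lec\frac{\ell}{r}+\frac{\ell}{|p|}\lec\ell^{1/2}.\qedhere
\]
\end{proof}

When $\zeta_0=\zeta_1-\zeta_2$, we have the resonance identity
\begin{equation}\label{res}
(\tau_1+|k_1|^2)-(\tau_2+|k_2|^2)-(\tau_0+|k_0|)=(k_1+k_2)\cdot k_0-|k_0|.
\end{equation}
We denote by $L_{\min}\le L_{\med}\le L_{\max}$ the numbers $L_0,L_1,L_2$ in increasing order.

\begin{lem}\label{block}
Let $g_0,g_1,g_2\in L^2(\R\times\Zg)$ be nonnegative and supported, respectively, in
\[
S_0=\{|\tau+|k||\le2L_0\},\qquad S_j=\{|\tau+|k|^2|\le2L_j,\ |k|\le2M_j\}\quad(j=1,2).
\]
Then
\[
\iint g_0(\zeta_1-\zeta_2)g_1(\zeta_1)g_2(\zeta_2)\lec L_{\min}^{\frac12}L_{\med}^{\frac14}\min\big\{L_{\max}^{\frac12},M_1,M_2\big\}^{\frac12}\prod_{j=0}^2\norm{g_j}{L^2}.
\]
\end{lem}

\begin{proof}
It is enough to bound the part $I$ of the integral in which $k_1+k_2$ lies in a fixed quadrant. By the Cauchy--Schwarz inequality in $\zeta=\zeta_1-\zeta_2$,
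\[
I^2\le\norm{g_0}{L^2}^2\int_{\mathcal P}g_1(\zeta_1)g_2(\zeta_2)g_1(\zeta_1')g_2(\zeta_2')\,d\zeta\,d\zeta_1\,d\zeta_1',
\]
where $\mathcal P$ is defined by
\[
\zeta_1-\zeta_2=\zeta_1'-\zeta_2'=\zeta\in S_0,\qquad\zeta_j,\zeta_j'\in S_j,\qquad(k_1+k_2)\cdot(k_1'+k_2')\ge0.
\]
The integrand is at most $\frac12g_1(\zeta_1)^2g_2(\zeta_2')^2+\frac12g_1(\zeta_1')^2g_2(\zeta_2)^2$, and the two terms have the same integral by symmetry. Hence
\[
I^2\le\sup_{\zeta_1,\zeta_2'}|E(\zeta_1,\zeta_2')|\prod_{j=0}^2\norm{g_j}{L^2}^2,
\]
where $E=E(\zeta_1,\zeta_2')$ is the set of $\zeta=(\tau,k)$ allowed in $\mathcal P$ for given $\zeta_1$ and $\zeta_2'$.

Put $p=k_1+k_2'$ and $q=k_1-k_2'$. Then
\[
k_1+k_2=p+(q-k),\qquad k_1'+k_2'=p-(q-k).
\]
On $E$ we thus have $|q-k|\le|p|$ and, by \eqref{res},
\[
\big|p\cdot k-|k|\pm(q-k)\cdot k\big|\le6L_{\max}\quad\text{for both signs}.
\]
So Lemma~\ref{discs} applies with $\ell=6L_{\max}$. We also have $|k+k_2'|\le2M_1$ and $|k-k_1|\le2M_2$. Consequently $k$ lies on one of $O(\min\{L_{\max}^{1/2},M_1,M_2\})$ horizontal lines of the lattice.

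Next, $\tau$ is within $2L_0$, $2L_1$, $2L_2$, respectively, of the three numbers
\[
-|k|,\qquad-\tau_2'-|k+k_2'|^2,\qquad\tau_1+|k-k_1|^2 .
\]
For each $k$, therefore, $\tau$ ranges over a set of measure at most $4L_{\min}$. Also, the two numbers corresponding to the two smallest $L_j$ differ by at most $4L_{\med}$. On a horizontal line with coordinate $x$, their difference is $\alpha(x-x_0)^2$ plus a $1$-Lipschitz function, where $|\alpha|\in\{1,2\}$. Two admissible points $x,y$ on the same side of $x_0$ must then satisfy $|x-y|^2-|x-y|\le8L_{\med}$. Each line thus carries $O(L_{\med}^{1/2})$ admissible lattice points, and
\[
|E|\lec L_{\min}L_{\med}^{1/2}\min\{L_{\max}^{1/2},M_1,M_2\}.\qedhere
\]
\end{proof}

Define the truncated Duhamel operators
\[
\mathcal I_SF=-i\chi_R(t)\int_0^te^{i(t-t')\Delta}F(t')\,dt',\qquad
\mathcal I_WF=-i\chi_R(t)\int_0^te^{-i(t-t')|\nabla|}F(t')\,dt'.
\]

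\begin{prop}\label{nonlinear}
For $0\le\sigma\le1$ and any bounded interval $J$,
\begin{align}
\norm{\mathcal I_S(\phi\Re w)}{X^\sigma}&\lec R^{-1}\norm{w}{Y}\norm{\phi}{X^\sigma},\label{nl1}\\
\norm{\mathcal I_W|\nabla|(\phi\bar\psi)}{Y}&\lec R^{-1}\norm{\phi}{X^{1/2}}\norm{\psi}{X^{1/2}},\label{nl2}\\
\Big|\int_J\int(|\nabla|\Im w)\,\phi\bar\psi\,dx\,dt\Big|&\lec R^{-1}\norm{w}{Y}\norm{\phi}{X^\sigma}\norm{\psi}{X^{1-\sigma}}.\label{nl3}
\end{align}
The integral in \eqref{nl3} is understood on the Fourier side, where it converges absolutely.
\end{prop}

\begin{proof}
Let $\rho=\max\{\LR{k_1}/\LR{k_2},\LR{k_2}/\LR{k_1}\}$. We claim that
\begin{equation}\label{tri}
\iint\rho\,|\tilde w(\zeta_1-\zeta_2)\tilde\psi(\zeta_1)\tilde\phi(\zeta_2)|\lec R^{-1}\norm{w}{Y_\infty}\norm{\psi}{X^0_\infty}\norm{\phi}{X^0_\infty}.
\end{equation}
Decompose $\psi,\phi$ in frequency (indices $M_1,M_2$) and $w,\psi,\phi$ in modulation (indices $L_0,L_1,L_2$), and apply Lemma~\ref{block}. Passing from the $L^2$ norms of the pieces to the norms in \eqref{tri} gains the factor $(L_0L_1L_2)^{-1/2}$.

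If $\frac1{16}<M_1/M_2<16$, then $\rho\sim1$ and the sum over the modulations is at most
\[
\sum_{L_0,L_1,L_2}(L_{\med}L_{\max})^{-\frac14}\le\sum_{L_0,L_1,L_2}(L_0L_1L_2)^{-\frac16}\lec R^{-1}.
\]
We then sum over $M_1\sim M_2$ by the Cauchy--Schwarz inequality.

If $M_1\ge16M_2$, then $\LR{k_1-k_2}\sim M_1$. The modulus of \eqref{res} is at least $(|k_1|+|k_2|)(|k_1|-|k_2|-1)\gtrsim M_1^2$, so $L_{\max}\gtrsim M_1^2$. The sum over the modulations is now bounded by
\[
\frac{M_1}{M_2}\sum_{L_{\max}\gtrsim M_1^2}M_2^{\frac12}L_{\med}^{-\frac14}L_{\max}^{-\frac12}\lec M_2^{-\frac12}\sum_{L,L'}(LL')^{-\frac18}\lec(RM_2)^{-\frac12}.
\]
Summing over $M_2\ge R$ gives $R^{-1}$, and we sum over $M_1$ by the Cauchy--Schwarz inequality between the pieces of $w$ and of $\psi$. The case $M_2\ge16M_1$ is the same. This proves \eqref{tri}.

For $|\sigma|\le1$ we have $\LR{k_1}^\sigma\LR{k_2}^{-\sigma}\le\rho$, and for $0\le\sigma\le1$ we have $|k_1-k_2|\le2\rho\LR{k_1}^{1-\sigma}\LR{k_2}^\sigma$. In these respective ranges, \eqref{tri} yields
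\begin{align*}
\Big|\iint w\,\phi\bar\psi\,dx\,dt\Big|&\lec R^{-1}\norm{w}{Y_\infty}\norm{\phi}{X^\sigma_\infty}\norm{\psi}{X^{-\sigma}_\infty},\\
\Big|\iint(|\nabla|w)\,\phi\bar\psi\,dx\,dt\Big|&\lec R^{-1}\norm{w}{Y_\infty}\norm{\phi}{X^\sigma_\infty}\norm{\psi}{X^{1-\sigma}_\infty}.
\end{align*}
Conjugating and exchanging $\phi$ with $\psi$, we may replace $w$ by $\bar w$ on the left. Now \eqref{nl1} and \eqref{nl2} follow from \eqref{lin2} and the duality between $B^{-1/2,1}$ and $B^{1/2,\infty}$. For \eqref{nl3}, apply the second inequality to $\mathbf 1_Jw$ and use \eqref{lin1}.
\end{proof}

\section{Local solutions and the linear flow}\label{sec3}

\subsection{Local well-posedness}

\begin{prop}\label{local}
There is $c_0=c_0(\gamma)>0$ such that, if $R\ge1$ and
\begin{equation}\label{small}
\norm{u_0}{H^{1/2}_R}+\norm{w_0}{L^2}\le c_0R,
\end{equation}
then some $(u,w)\in X^{1/2}\times Y$ with $\norm{w}{Y}\lec R$ solves \eqref{Z2} for $|t|\le R^{-2}$. There is also a linear map $f\mapsto\phi=Uf$ such that $i\p_t\phi+\Delta\phi=n\phi$ for $|t|\le R^{-2}$, $\phi(0)=f$, and
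\begin{equation}\label{Ubound}
u=Uu_0,\qquad\norm{Uf}{X^\sigma}\lec\norm{f}{H^\sigma_R}\quad(0\le\sigma\le1).
\end{equation}
For $\frac12\le s\le1$ the map from data to solution is locally Lipschitz from $H^s\times L^2$ to $X^s\times Y$. Solutions belonging locally in time to $X^{1/2}\times Y$ are determined by their data.
\end{prop}

Any data in $H^{1/2}\times L^2$ satisfy \eqref{small} for large $R$, since $\norm{u_0}{H^{1/2}_R}\le R^{1/2}\norm{u_0}{H^{1/2}}$.

\begin{proof}
Consider, in $X^{1/2}\times Y$, the equations
\[
u=\chi_Re^{it\Delta}u_0+\mathcal I_S(u\Re w),\qquad w=\chi_Re^{-it|\nabla|}w_0+\mathcal I_W|\nabla|(|u|^2).
\]
The linear terms have norm at most $Cc_0R$ by \eqref{lin2}. The bilinear maps have norm $O(R^{-1})$ by \eqref{nl1} and \eqref{nl2}. For small $c_0$, the contraction principle gives a solution in the ball of radius $2Cc_0R$, Lipschitz in the data.

By \eqref{nl1}, the operator $V\phi=\mathcal I_S(n\phi)$ has norm $O(c_0)\le\frac12$ on every $X^\sigma$, $0\le\sigma\le1$, and it is Lipschitz in $w\in Y$. Setting
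\[
Uf=(1-V)^{-1}\chi_Re^{it\Delta}f
\]
gives \eqref{Ubound}, and also the Lipschitz dependence at regularity $s$.

Finally, let two solutions agree at some time, say $t=0$. Let $d$ be the infimum of the $X^{1/2}\times Y$ norms of all functions equal to their difference on $[0,R^{-2}]$. For large $R$, \eqref{nl1}, \eqref{nl2} and \eqref{lin3} give $d\le O(R^{-1/2})\,d$, so $d=0$. The same holds on $[-R^{-2},0]$, and uniqueness follows by continuity.
\end{proof}

\subsection{Almost conservation laws}

We write $U(t)f=(Uf)(t)$.

\begin{prop}\label{ac}
Assume \eqref{small} and let $0\le t\le R^{-2}$. Then $U(t)$ preserves the $L^2$ norm, and for $f\in H^1$
\begin{equation}\label{ac1}
\big|h(U(t)f,n(t))-h(f,n(0))\big|\lec\norm{f}{H^{1/2}_R}^2 .
\end{equation}
If $u_0=v_0+z_0$ with $v_0\in H^1$, then
\begin{equation}\label{ac2}
\big|H(U(t)v_0,w(t))-H(v_0,w_0)\big|\lec\norm{v_0}{H^1_R}\norm{z_0}{L^2}+\norm{z_0}{H^{1/2}_R}^2 .
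\end{equation}
\end{prop}

\begin{proof}
Since $\p_tn=|\nabla|\Im w$ and $\norm{w}{Y}\lec R$, \eqref{nl3} shows that the Hermitian form $\Phi(\phi,\psi)=\int_0^t\int\p_tn\,\phi\bar\psi$ satisfies
\begin{equation}\label{flux}
|\Phi(\phi,\psi)|\lec\norm{\phi}{X^\sigma}\norm{\psi}{X^{1-\sigma}}\qquad(0\le\sigma\le1).
\end{equation}
Each Fourier coefficient of $w$ is $C^1$ in time, and \eqref{Z2} gives $\frac{d}{dt}\frac12\norm{\Pi_\nu w}{L^2}^2=-\int(\Pi_\nu\p_tn)|u|^2$. Integrating and letting $\nu\to\infty$, we obtain
\begin{equation}\label{id1}
\tfrac12\norm{w(t)}{L^2}^2-\tfrac12\norm{w_0}{L^2}^2=-\Phi(u,u).
\end{equation}

For $f\in H^\sigma$, let $\phi=Uf$ and $\phi_\nu=(1-\Pi_\nu V)^{-1}\chi_Re^{it\Delta}\Pi_\nu f$. Then
\[
\phi-\phi_\nu=(1-\Pi_\nu)\phi+\Pi_\nu V(\phi-\phi_\nu),
\]
so $\phi_\nu\to\phi$ in $X^\sigma\subset C_b(\R;H^\sigma)$. On $[0,R^{-2}]$ the function $\phi_\nu$ solves $i\p_t\phi_\nu=\Pi_\nu(-\Delta+n)\phi_\nu$, a finite system of ODEs with a Hermitian $C^1$ matrix. Hence $\norm{\phi_\nu}{L^2}$ is constant and $\frac{d}{dt}h(\phi_\nu,n)=\int\p_tn\,|\phi_\nu|^2$. Passing to the limit with $\sigma=0$, we see that $U(t)$ is an isometry. With $\sigma=1$ we get
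\begin{equation}\label{id2}
h(\phi(t),n(t))-h(f,n(0))=\Phi(\phi,\phi).
\end{equation}
Now \eqref{ac1} follows from \eqref{flux} and \eqref{Ubound} with $\sigma=\frac12$.

Put $v=Uv_0$ and $z=Uz_0$, so that $u=v+z$. Adding \eqref{id1} to \eqref{id2} for $\phi=v$ gives
\[
H(v(t),w(t))-H(v_0,w_0)=-2\Re\Phi(v,z)-\Phi(z,z).
\]
We apply \eqref{flux} and \eqref{Ubound}, with $\sigma=1$ for the first term and $\sigma=\frac12$ for the second.
\end{proof}

\section{Global solutions}\label{sec4}

Let $(u_0,w_0)\in H^s\times L^2$ with $\frac12\le s\le1$ and $\norm{u_0}{L^2}<\norm{Q}{L^2(\R^2)}$. Implicit constants may now depend on $\gamma$ and $\norm{u_0}{L^2}$, but on nothing else. For $N\ge1$ put
\begin{gather*}
v_0=\Pi_Nu_0,\qquad z_0=u_0-v_0,\\
A=A(N)=1+\norm{w_0}{L^2}+\norm{v_0}{H^1}+N^{1/2}\norm{z_0}{H^{1/2}}.
\end{gather*}

\subsection{Iteration}

\begin{prop}\label{iteration}
There is $K\ge1$, depending only on $\gamma$ and $\norm{u_0}{L^2}$, with the following property. If $T\ge1$ and $N\ge K^4A^2T$, then the solution exists on $[0,T]$ and
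\[
\sup_{0\le t\le T}\big(\norm{u(t)}{H^s}+\norm{w(t)}{L^2}\big)\lec KA+\norm{u_0}{H^s}.
\]
\end{prop}

\begin{proof}
We take $K$ large compared with the implicit constants below, none of which depends on $K$. Set $R=KA\le N$ and $t_j=jR^{-2}$. As long as Proposition~\ref{local} applies at $t_0,t_1,\dots$ with this $R$, let $U(t)$ be the composition of the local propagators, and put
\[
v(t)=U(t)v_0,\qquad z(t)=U(t)z_0,\qquad H_j=H(v(t_j),w(t_j)).
\]
Then $u=v+z$ and $\norm{v(t)}{L^2}\le\norm{u_0}{L^2}$.

Let $m$ be an integer with $0\le m\le N/K^2$. Assume that \eqref{small} holds at $t_j$ for all $j<m$, and that
\begin{equation}\label{induction}
H_j\le H_0+jR^2/N\qquad(0\le j\le m).
\end{equation}
This is trivial for $m=0$. We shall prove \eqref{small} at $t_m$, and \eqref{induction} for $j=m+1$. Since $H_0\lec A^2$ and $mR^2/N\le A^2$, \eqref{coercive} gives
\begin{equation}\label{apriori}
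\norm{v(t_j)}{H^1}+\norm{w(t_j)}{L^2}\lec A\qquad(0\le j\le m).
\end{equation}

\smallskip
\textbf{Step 1} (the linear flow). For $f\in H^1$ and $j\le m$, put $f_j=U(t_j)f$ and
\[
e_j=h(f_j,n(t_j))+N^2\norm{f}{L^2}^2=\norm{f_j}{H^1_N}^2+\int n(t_j)|f_j|^2 .
\]
By \eqref{apriori} and the embedding $H^{1/2}\subset L^4$,
\[
\Big|\int n(t_j)|f_j|^2\Big|\lec A\norm{f_j}{H^{1/2}_N}^2\le\frac AN\norm{f_j}{H^1_N}^2\le\frac1K\norm{f_j}{H^1_N}^2 .
\]
Thus $e_j\sim\norm{f_j}{H^1_N}^2$. For $j<m$, \eqref{ac1} and $R\le N$ give
\[
e_{j+1}-e_j\lec\norm{f_j}{H^{1/2}_N}^2\lec e_j/N .
\]
As $m\le N$, we conclude that $e_m\le(1+C/N)^me_0\lec e_0$. So $U(t_m)$ has norm $O(1)$ on $H^1_N$, and it is an isometry of $L^2$. Interpolation between these weighted $\ell^2$ spaces yields
\begin{equation}\label{long}
\norm{U(t_m)f}{H^\sigma_N}\lec\norm{f}{H^\sigma_N}\qquad(0\le\sigma\le1).
\end{equation}

\smallskip
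\textbf{Step 2} (the energy). The frequencies of $z_0$ exceed $N$, so $\norm{z_0}{H^\sigma_N}\sim\norm{z_0}{H^\sigma}$. From \eqref{apriori}, \eqref{long} and the definition of $A$, we get
\[
\norm{v(t_m)}{H^1_R}\lec R,\qquad\norm{z(t_m)}{L^2}\lec AN^{-1},\qquad\norm{z(t_m)}{H^{1/2}_R}\lec AN^{-1/2}.
\]
In particular
\[
\norm{u(t_m)}{H^{1/2}_R}+\norm{w(t_m)}{L^2}\lec R^{1/2}+A\lec K^{-1/2}R,
\]
which gives \eqref{small} at $t_m$. We may therefore apply \eqref{ac2} at $t_m$, and find
\[
H_{m+1}-H_m\lec\frac{RA}{N}+\frac{A^2}{N}\lec\frac1K\cdot\frac{R^2}{N}.
\]
This proves \eqref{induction} for $j=m+1$ and closes the induction.

\smallskip
The intervals $[t_m,t_{m+1}]$ with $m\le N/K^2$ cover $[0,N/(K^4A^2)]\supset[0,T]$. On each of them, Proposition~\ref{local}, \eqref{lin1} and \eqref{long} give $\norm{w(t)}{L^2}\lec R$ and
\[
\norm{u(t)}{H^s}\lec\norm{u(t_m)}{H^s_R}\le\norm{v(t_m)}{H^1_R}+\norm{z(t_m)}{H^s_N}\lec R+\norm{u_0}{H^s}.\qedhere
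\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By the symmetry $(u,w)(t)\mapsto(\bar u,\bar w)(-t)$, it suffices to consider $[0,T]$ with $T\ge1$. Since $u_0\in H^{1/2}$, dominated convergence shows that $N^{-1/2}\norm{v_0}{H^1}$ and $\norm{z_0}{H^{1/2}}$ tend to $0$ as $N\to\infty$. Hence $A(N)^2/N\to0$, and for every $T$ Proposition~\ref{iteration} applies with $N$ large. The solution is therefore global. Uniqueness and continuity in $H^s\times L^2$ are contained in Proposition~\ref{local}. Continuous dependence on $[0,T]$ follows by applying that proposition finitely many times.

Now let $s>\frac12$ and $D=1+\norm{u_0}{H^s}+\norm{w_0}{L^2}$. Then $A(N)\le C_1DN^{1-s}$ with an absolute constant $C_1\ge1$, so we may choose $N$ by $N^{2s-1}=K^4C_1^2D^2T$. Proposition~\ref{iteration} gives
\[
\sup_{0\le t\le T}\big(\norm{u(t)}{H^s}+\norm{w(t)}{L^2}\big)\lec KDN^{1-s}=KD\,\big(K^4C_1^2D^2T\big)^{\frac{1-s}{2s-1}}.
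\]
Since $\norm{w}{L^2}^2=\norm{n}{L^2}^2+\norm{|\nabla|^{-1}\p_tn}{L^2}^2$, this is the stated bound. \qed

\appendix
\section{Proof of Lemma~\ref{linear}}

Write $\|\cdot\|$ for the $L^2_{t,x}$ norm, and $\hat a$ for the Fourier transform in time. Splitting the sum over $L$ at $\ell$ gives
\begin{equation}\label{A1}
\norm{b}{B^{1/2,1}}\lec\ell^{1/2}\|b\|+\ell^{-1/2}\|\p_tb\|\qquad(\ell\ge R^2).
\end{equation}
In particular $\norm{\chi_Rf}{B^{1/2,1}}\lec\norm{f}{L^2}$. If $\hat a$ is supported in $|\tau|\le2\ell$, where $\ell\ge1$, then
\begin{equation}\label{A2}
\norm{a}{C_b(\R;L^2)}\lec\norm{\hat a}{L^1_\tau L^2_x}\lec\ell^{1/2}\|a\|,\qquad\norm{\chi_Ra}{B^{1/2,1}}\lec\ell^{1/2}\|a\|.
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second is immediate from \eqref{A1} if $\ell\ge R^2$. If $\ell<R^2$, we use \eqref{A1} with $R^2$ in place of $\ell$, which gives the bound $\norm{a}{L^\infty_tL^2_x}+R^{-1}\ell\|a\|\lec\ell^{1/2}\|a\|$.

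For \eqref{lin1} and \eqref{lin2} we may assume $a=Q_La$, by the triangle inequality. The first term of \eqref{lin1} is covered by \eqref{A2}. For the second we need
\[
(L')^{1/2}\|Q_{L'}(\mathbf 1_Ja)\|\lec L^{1/2}\|a\|.
\]
This is trivial for $L'\le4L$. For $L'\ge8L$, the bound $|\widehat{\mathbf 1_J}(\tau)|\lec|\tau|^{-1}$ shows that $\norm{\widehat{\mathbf 1_Ja}(\tau)}{L^2_x}\lec\norm{\hat a}{L^1_\tau L^2_x}/L'$ on the support of $Q_{L'}$, and \eqref{A2} applies.

Consider \eqref{lin2}. If $L=R^2$, use \eqref{A1} with $\ell=R^2$, noting that $\norm{\int_0^ta}{L^2_x}\lec R^{-1}\|a\|$ on the support of $\chi_R$. If $L\ge2R^2$, then $\int_0^ta=b(t)-b(0)$, where $\hat b=\hat a/(i\tau)$ and $\|b\|\lec L^{-1}\|a\|$. Both terms are handled by \eqref{A2} applied to $b$.

Finally, decompose $u$ and $w$ into the blocks with parameter $1$ and apply the second bound of \eqref{A2} to each block. For the parameter $R$, a frequency block with $M\ge2R$ meets $O(1)$ of the frequency blocks with parameter $1$, all of size comparable to $M$. The block $M=R$ meets $O(\log2R)$ of them. By the Cauchy--Schwarz inequality, it contributes $O(R^{1/2})$ to $\norm{\chi_Ru}{X^{1/2}}$ and $O((\log2R)^{1/2})$ to $\norm{\chi_Rw}{Y}$. This proves \eqref{lin3}. \qed

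\begin{thebibliography}{99}

\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{B98} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{B99} J. Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. \textbf{77} (1999), 315--348.

\bibitem{CM08} J. Ceccon and M. Montenegro, \emph{Optimal $L^p$-Riemannian Gagliardo--Nirenberg inequalities}, Math. Z. \textbf{258} (2008), 851--873.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein--Gordon--Schr\"odinger systems}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4619--4638.

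\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem{Com} E. Compaan, \emph{A note on global existence for the Zakharov system on $\mathbb T$}, arXiv:1805.07604.

\bibitem{FPZ} D. Fang, H. Pecher and S. Zhong, \emph{Low regularity global well-posedness for the two-dimensional Zakharov system}, arXiv:0807.3400.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{KS} S. Kinoshita and R. Schippa, \emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation}, arXiv:2003.02694.

\bibitem{Kloc} N. Kishimoto, \emph{Local well-posedness for the Zakharov system on the multidimensional torus}, J. Anal. Math. \textbf{119} (2013), 213--253; arXiv:1109.3527.

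\bibitem{K} N. Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4095--4122; arXiv:1203.6376.

\bibitem{KM} N. Kishimoto and M. Maeda, \emph{Construction of blow-up solutions for Zakharov system on $\mathbb T^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 791--824.

\bibitem{P01} H. Pecher, \emph{Global well-posedness below energy space for the 1D Zakharov system}, arXiv:math/0005030.

\bibitem{P12} H. Pecher, \emph{Global rough solutions for the Zakharov system in two spatial dimensions}, arXiv:1203.2173.

\bibitem{Wang} J. Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, preprint (2026), arXiv:2611.11048.

\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

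\bibitem{Z72} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
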